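\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The Global Stability Threshold of a Short External Cavity
Semiconductor Laser}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the feedback strength at which a semiconductor laser with a
short external cavity stops being globally stable. The Lang--Kobayashi
equations are studied for a large ratio $T$ of carrier to photon lifetime
and a delay $\tau=\theta\sqrt T$. Linear analysis places the first
instability at a feedback strength of order $1/T$. We prove that the global
threshold is exponentially smaller. It is asymptotic to
$A\,T^{-1/2}e^{-\nu\tau}$, and we find both $A$ and $\nu$. Below the
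threshold every solution, whatever its initial history, tends to the
continuous wave state or to the off state. Just above it there are periodic
trains of giant pulses. In the plane of feedback strength $\eta$ and feedback
phase $C_p$, the set where convergence fails tends, after rescaling, to a
union of logarithmic spirals that start at the zeros of the deformed
exponential function. This gives the dependence of the threshold on the
feedback phase and on the pump current.
\end{abstract}

\noindent{\it Keywords}: Short external cavity, Lang--Kobayashi equations,
Global stability, Feedback strength, Feedback phase, Pump current, Deformed
exponential.

\section{Introduction}

Semiconductor lasers are the standard light sources of fibre communication
and optical storage, and a small amount of reflected light is enough to
destabilize them~\cite{SS}. The usual model of an external cavity
semiconductor laser (ECSL) is the system of delay equations of Lang and
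Kobayashi (LK)~\cite{LK}. It has been studied both for long
cavities~\cite{YW,RY} and for short cavities~\cite{H1,H2}, in which the delay
is at most comparable to the period of the relaxation oscillations. This
paper concerns short cavities.

Behnia, Mabhouti, Jafari and Akhshani~\cite{B} examined the stability of the
short cavity laser numerically, as a function of the feedback strength
$\eta$, the feedback phase $C_p$ and the pump current $P$. They concluded
that $\eta$ is the main control of stability, that $C_p$ selects among the
possible regimes, and that a one-parameter bifurcation diagram can miss part
of the dynamics. Analytical work has described the continuous wave solutions
and their linear stability~\cite{RK,RH,ETLL,YW}. For a large lifetime ratio
$T$, the first Hopf bifurcation needs a feedback strength of order at least
$1/T$~\cite{RH,ETLL}. Asymptotic methods and continuation have also revealed
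coexisting and isolated branches of periodic solutions in lasers with delayed
feedback~\cite{PEO,AKGE,PELE}. Slow--fast descriptions of large pulses are
given in~\cite{PE,GK,RY}. These works follow particular solutions. We know of
no earlier result that locates the feedback level up to which \emph{all}
solutions settle down.

Our main result is an asymptotic formula for this level $\eta_G$. Let
$\alpha$ be the linewidth enhancement factor, let $\tau=\theta\sqrt T$ be the
delay, and define $\nu\in(0,\frac12)$ by
$-2\nu-\ln(1-2\nu)=2P-\ln(1+2P)$. Then, as $T\to\infty$,
\begin{equation}\label{main}
\eta_G=(1+o(1))\,r_0\sqrt{1+\alpha^2}\;(P+\nu)\,\frac{\tau}{T}\,
\exp\Big(-\nu\tau+\frac{(P+\nu)\tau^2}{2T}\Big),
\end{equation}
where $r_0$ is the least modulus of a zero of an explicit entire function. We
also find the threshold at a fixed phase, and the limiting shape of the set
in the $(\eta,C_p)$ plane where convergence fails. The continuous wave
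remains attracting at $\eta_G$, so a bifurcation diagram that follows it
shows nothing there.

The mechanism is interference. After a giant pulse the field decays at a rate
close to $\nu$, so the returning light is larger than the present field by a
factor of about $e^{\nu\tau}$. Exponentially weak feedback can therefore
cancel the tail of the pulse. The laser then stays dark long enough to store
the energy for another giant pulse.

The proofs use two classical facts about the laser without feedback: the
first integral of a giant pulse~\cite{WL}, and the Lyapunov function of Toda
type~\cite{OP,MTM}.

\section{The Laser model}

The dimensionless LK equations for the complex field $E$ and the inversion
$N$ are
\begin{align}
E'(t)&=aN(t)E(t)+\kappa E(t-\tau),\qquad
a=1+i\alpha,\quad \kappa=\eta e^{-iC_p},\label{E}\\
TN'&=P-N-(1+2N)I,\qquad\qquad I=|E|^2.\label{N}
\end{align}
This is the form used in~\cite{H1,H2,RY}. We take the factor $1-2N$ printed
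in~\cite{B} to be a misprint. Initial data are a continuous function $E$ on
$[-\tau,0]$ and a real number $N(0)$. Throughout,
\[
P>0,\quad \alpha\in\mathbb R,\quad \theta>0\ \text{ are fixed},\qquad
\tau=\theta\sqrt T,\qquad T\text{ is large}.
\]
The period of the relaxation oscillations is also of order $\sqrt T$. The
values $T=1710$, $\tau=70$ of~\cite{B} correspond to $\theta\approx1.69$.

The \emph{off state} is $E=0$, $N=P$. An \emph{external cavity mode} (ECM) is
a solution $E=\sqrt{I_e}\,e^{i\Omega t}$, $N=N_e$ with $I_e>0$, up to a
constant phase. With $w_e=\kappa e^{-i\Omega\tau}$ it satisfies
\[
N_e=-\re w_e,\qquad \Omega=\im w_e-\alpha\re w_e,\qquad
I_e=\frac{P-N_e}{1+2N_e}.
\]
If $\eta$ and $\eta\tau$ are small, the equation for $\Omega$ is a
contraction. There is then exactly one ECM, and it has $N_e=O(\eta)$ and
$I_e=P+O(\eta)$. A solution \emph{tends to the ECM} if $I\to I_e$,
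$N\to N_e$ and $E'/E\to i\Omega$.

We call the laser \emph{globally stable} if every solution tends to the off
state or to an ECM. The off state has to be allowed, because it has a stable
manifold. The thresholds are
\[
\eta_G(C_p)=\inf\{\eta\ge0:\text{ the laser is not globally stable}\},\qquad
\eta_G=\inf_{C_p}\eta_G(C_p).
\]

Put
\[
h(N)=N-\tfrac12\ln(1+2N),\qquad h'(N)=\frac{2N}{1+2N}\qquad(N>-\tfrac12).
\]
This function is strictly convex, has its minimum $h(0)=0$, and tends to
infinity at both ends. For $0<m<\frac12$ let $n(m)>0$ solve $h(n)=h(-m)$. The
number $\nu$ in \eqref{main} is the solution of $n(\nu)=P$. Define
\begin{equation}\label{K}
B_m=a(P+m)\theta^2,\qquad q_m=e^{-B_m},\qquad
K_m=\frac{B_m}{\tau}\exp\big(-am\tau+\tfrac12B_m\big),
\end{equation}
so that $0<|q_m|<1$ and
\begin{equation}\label{ratio}
\frac{K_m}{K_{m'}}=\frac{P+m}{P+m'}\,
\exp\big(a(m'-m)(\tau-\tfrac12\theta^2)\big).
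\end{equation}
The \emph{deformed exponential}~\cite{MFB,Z} is
\[
F(x;q)=\sum_{k\ge0}q^{k(k-1)/2}\,\frac{x^k}{k!}.
\]
For $0<|q|<1$ it is a transcendental entire function of order zero, so it has
infinitely many zeros. Let $r_0>0$ be the least modulus of a zero of
$F(\cdot\,;q_\nu)$, and let
\[
\Sigma=\{\zeta e^{as}:\ F(\zeta;q_\nu)=0,\ s\ge0\}.
\]
The set $\Sigma$ is closed and does not depend on $T$. It is a union of
logarithmic spirals, or of rays if $\alpha=0$. Formula \eqref{main} says that
$\eta_G\sim r_0|K_\nu|$.

\section{Stability analysis}

In this section we assume that
\begin{equation}\label{weak}
\eta\le e^{-\gamma\tau}\quad\text{for some fixed }\gamma>0.
\end{equation}
Thus $\eta$ is smaller than every power of $1/T$. We write
$\Lambda=(\ln T)^2$. The positive constants $c,C$, the terms $O(\cdot)$ and
$o(1)$, and the meaning of ``$T$ is large'' may depend on the fixed
quantities in the hypotheses. They do not depend on $C_p$ or on the solution.

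\subsection{Energy bounds}

For $N>-\frac12$ the energy $W=I/T+h(N)$ satisfies
\begin{equation}\label{W}
TW'=h'(N)(P-N)+2\re\big(\kappa\overline{E(t)}E(t-\tau)\big).
\end{equation}

\begin{lemma}\label{crest}
Every solution exists for all $t\ge0$. Either it tends to the off state, or
there is a time $t_0\ge\tau$ such that
\[
|N(t_0)|\le\frac1T,\qquad \frac P2\le I(t_0)\le Th(P)+C,\qquad
I\le(P+1)T\ \text{ on }[t_0-\tau,t_0].
\]
\end{lemma}

\begin{proof}
We have $TN'\ge P+\frac12$ when $N\le-\frac12$, and $N'\le0$ when $N\ge P$.
So $N$ is bounded, the linear equation \eqref{E} has a global solution, and
$N>-\frac12$ after a finite time. Put
\[
Y=I+TN+2\eta\int_{t-\tau}^te^{(s-t)/T}I(s)\,ds .
\]
We have $(I+TN)'\le P-N-I+\eta\big(I+I(t-\tau)\big)$. Since
$2e^{-\tau/T}\ge1$ and $1-3\eta\ge1/T$, it follows that $Y'\le P-Y/T$. Hence
$I\le(P+1)T$ for large $t$.

Suppose that $N\ge1/T$ for all large $t$, or that $N\le-1/T$ for all large
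$t$. We claim that $\ell=\limsup|E|$ is zero. Otherwise, at every late time
with $|E|\ge\ell/2$, the derivative $|E|'=N|E|+O(\eta\ell)$ is at least
$\ell/(4T)$ in the first case and at most $-\ell/(4T)$ in the second. In the
first case $|E|$ is then unbounded, and in the second
$\limsup|E|\le\ell/2$. Both are impossible. So $E\to0$, and \eqref{N} gives
$N\to P$.

Now take a solution that does not tend to the off state. If $|N|\le1/T$ and
$I<P/2$, then $TN'\ge P/4$. If $I<P/2$ held at all late visits to the strip
$|N|\le1/T$, then $N$ would end on one side of the strip, which we have just
excluded. So there are arbitrarily late times with $|N|\le1/T$ and
$I\ge P/2$. In particular $N\le P$ for large $t$.

It remains to bound $W$. By convexity there is $c_0>0$ with
$h(P)-h(N)\ge c_0(P-N)$ on $[-\nu/2,P]$. Put $k=4/c_0$ and
$\widetilde W=W+kN/T$. For large $t$, \eqref{W} gives
\[
T\widetilde W'=\Big(h'(N)+\frac kT\Big)(P-N)-\frac kT(1+2N)I+O(\eta T).
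\]
If $N<-\nu/2$, the right side is at most $-c$. If $N\ge-\nu/2$ and
$\widetilde W\ge h(P)+(kP+1)/T$, then $I\ge c_0T(P-N)+1$. Since $h'<1$ and
$1+2N>\frac12$, the right side is then at most $-k/(2T)+O(\eta T)\le-k/(4T)$.
Hence $\widetilde W\le h(P)+(kP+1)/T$ for large $t$, and so
$I/T\le W\le h(P)+C/T$.
\end{proof}

\subsection{Lyapunov function}

Without feedback, the function
\[
V=\frac{I-P-P\ln(I/P)}{T}+h(N)
\]
decreases along solutions. With feedback its derivative contains
$w(t)=\kappa E(t-\tau)/E(t)$, which need not be small when $\eta$ is small.
The next lemma controls $V$ and $w$ together.

\begin{lemma}\label{trap}
Fix $0<m<m'<\frac12$ and let $\eta\le e^{-m'\tau}$. Suppose that at some time
$t_0$
\[
E(t_0)\ne0,\qquad N(t_0)>-\tfrac12,\qquad V(t_0)\le h(-m),\qquad
\max_{[t_0-\tau,t_0]}|E|\le T|E(t_0)|.
\]
Then the solution tends to the ECM. In particular, under \eqref{weak} the ECM
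attracts a neighbourhood of its orbit.
\end{lemma}

\begin{proof}
Put $\delta=m'-m$, $y=\ln(I/I_e)$, $z=N-N_e$ and $g=e^y-1-y$. Then
\[
y'=2z+2\re(w-w_e),\qquad Tz'=-(1+2I_e)z-(1+2N)I_e(e^y-1).
\]
The function
\[
V_e=\frac{I_e\,g}{T}+\int_{N_e}^N\frac{2(s-N_e)}{1+2s}\,ds
\]
satisfies
\[
TV_e'=-\frac{2(1+2I_e)z^2}{1+2N}+2I_e(e^y-1)\re(w-w_e).
\]
Consider the region $V\le h(-m-\delta/2)$. There $-m-\delta/2\le N\le C$,
$|y|\le CT$ and $e^y\le CT$. Consequently $V_e=V+O(\eta)$, the function $V_e$
is comparable to $g/T+z^2$, and
\[
y^2\le CTg,\qquad (e^y-1)^2\le CTg,\qquad g\le y(e^y-1).
\]
In particular $|yz|/T\le C|z|\sqrt{g/T}\le CV_e$. Young's inequality now
gives
\begin{align*}
(yz)'&=2z^2+2z\re(w-w_e)-\frac{(1+2I_e)yz}{T}
-\frac{(1+2N)I_e\,y(e^y-1)}{T}\\
&\le Cz^2-cg/T+2|z||w-w_e|.
\end{align*}
Let $L=V_e+\mu yz/T$, with $\mu>0$ small and independent of $T$. Then
$|L-V_e|\le C\mu V_e$, where $C$ does not depend on $\mu$. Using
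$|e^y-1|\le CT\sqrt{V_e}$, we obtain $L'\le-cL/T+C\sqrt L\,|w-w_e|$. Thus, as
long as the solution stays in the region,
\begin{equation}\label{iss}
\sqrt{L(t)}\le e^{-c(t-t_0)/T}\sqrt{L(t_0)}
+C\int_{t_0}^te^{-c(t-s)/T}|w(s)-w_e|\,ds .
\end{equation}

Put $\beta=2Te^{-\delta\tau/4}$. Let $[t_0,t_1)$ be the maximal interval on
which $V<h(-m-\delta/2)$ and $|w|<\beta$. On it
$(\ln|E|)'=N+\re w\ge-m-3\delta/4$. Together with the hypothesis on the
history, this gives
\[
|E(t-\tau)|\le Te^{(m+3\delta/4)\tau}|E(t)|,\qquad\text{so}\qquad
|w|\le\beta/2 .
\]
By \eqref{iss}, $V\le(1+C\mu)h(-m)+o(1)$ on the same interval. For small
$\mu$ this bound is less than $h(-m-\delta/2)$. Hence $t_1=\infty$.

Let $D=\limsup|w-w_e|$. By \eqref{iss}, $\limsup\sqrt L\le CTD$, and hence
$\limsup|z|\le CTD$. Since $E'/E=aN+w$, for large $t$ we have
\[
w(t)=\kappa\exp\Big(-\int_{t-\tau}^t(aN+w)\,ds\Big),
\]
and $w_e$ satisfies the same identity with $N_e$ in place of $N$. The
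inequality $|e^A-e^{A'}|\le\max(|e^A|,|e^{A'}|)\,|A-A'|$ gives
$D\le\beta\tau(CT+1)D$. So $D=0$ and $L\to0$, which is the required
convergence. For the last assertion take $m'=\min(\gamma,\frac14)$ and
$m=m'/2$. The hypotheses then hold near the orbit of the ECM.
\end{proof}

\subsection{Giant pulses and their echoes}

In this subsection $m$ ranges over a fixed compact subset of $(0,\frac12)$.
The recovery of the inversion from the value $-m$ in the dark is described by
\[
N_m(t)=P-(P+m)e^{-t/T},\qquad\text{which vanishes at }\ t_m=T\ln(1+m/P).
\]
We use the following consequence of \eqref{W}. If $I=O(T)$ on $[-\tau,0]$,
$N(0)>-\frac12$ and $W(0)=O(1)$, then
\begin{equation}\label{cons}
W(t)=W(0)+O(\Lambda/T)\qquad(0\le t\le\Lambda).
\end{equation}
Indeed, while $W\le W(0)+1$ we have $I=O(T)$, and $N$ stays in a compact
subset of $(-\frac12,\infty)$. The right side of \eqref{W} is then $O(1)$.
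Here and in the next two lemmas, the history may have a jump.

\begin{lemma}\label{pulse}
Suppose that $|N(0)|\le1/T$, that $I(0)=Th(-m)+O(\Lambda)$, and that $I=O(T)$
on $[-\tau,0]$. Then
\begin{align*}
&I\le Th(-m)+O(\Lambda),\quad -m-O(\Lambda/T)\le N\le C
&&\text{on }[0,\Lambda],\\
&I\le T^{-2},\quad N=N_m+O(\Lambda/T)&&\text{on }[\Lambda,t_m].
\end{align*}
\end{lemma}

\begin{proof}
The first line follows from \eqref{cons}. On $[0,\Lambda]$ the variable
$J=I/T$ satisfies
\[
J'=2NJ+O(\eta),\qquad N'=-(1+2N)J+O(1/T).
\]
So $J\ge c$ on $[0,1]$, and $N(1)\le-c$. Since $N'\le C/T$, we have
$N\le-c/2$ on $[1,\Lambda]$. Hence $J(\Lambda)\le Ce^{-c\Lambda}+C\eta$,
which is smaller than every power of $1/T$. Now \eqref{cons} and
$N(\Lambda)<0$ give $N(\Lambda)=-m+O(\Lambda/T)$.

From time $\Lambda$ on, and as long as $I\le T^{-2}$, we have
$TN'=P-N+O(T^{-2})$. Therefore $N=N_m+O(\Lambda/T)$. For $t\le t_m$ we have
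$N_m(t)\le-P(t_m-t)/T$, so the integral of the positive part of $N$ is
$O(\Lambda^2/T)\le1$. Variation of constants in \eqref{E} gives
\[
|E(t)|\le e\,\big(|E(\Lambda)|+C\eta T^{3/2}\big)<T^{-1}.
\]
So the bound $I\le T^{-2}$ persists up to $t_m$.
\end{proof}

The next lemma sums all the echoes of a pulse. It uses only equation
\eqref{E}.

\begin{lemma}\label{echo}
Let $t_m\le t_f\le T^2$. Let $N$ be a continuous real function with
$N\ge-m-O(\Lambda/T)$ on $[0,\Lambda]$ and $N=N_m+O(\Lambda/T)$ on
$[\Lambda,t_f]$. Let $E$ solve \eqref{E} on $[0,t_f]$, with $E(0)\ne0$ and
$|E|=O(|E(0)|)$ on $[-\tau,0]$. Suppose that $x=\kappa/K_m$ is $O(1)$. Then
\[
u(t):=\frac{E(t)}{E(0)}\exp\Big(-a\int_0^tN\,ds\Big)=F(x;q_m)+o(1)
\]
uniformly for $t_m-\tau\le t\le t_f$.
\end{lemma}

\begin{proof}
By \eqref{K}, $\eta\le CT^{-1/2}e^{-m\tau}$. On $[0,\tau]$ we have
$|u'|\le C\eta e^{mt}$, so $u=1+O(T^{-1/2})$ there. Put
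$U(\xi)=u(\tau(1+\xi))$. For $\xi\ge0$,
\[
U'(\xi)=f_T(\xi)\,U(\xi-1),\qquad
f_T(\xi)=\tau\kappa\exp\Big(-a\int_{\tau\xi}^{\tau(\xi+1)}N\,ds\Big).
\]
To prove uniformity it is enough to consider sequences $T\to\infty$ along
which $m$ and $x$ converge. For fixed $\xi>0$ the last integral equals
$-m\tau+(P+m)\theta^2(\xi+\frac12)+o(1)$. By \eqref{K}, therefore,
\[
f_T(\xi)=f(\xi)+o(1),\qquad f(\xi)=xB_me^{-B_m\xi}.
\]
On all of $[0,t_f]$ we have
$N(t)+m\ge c\min(t/T,1)-C\Lambda/T$. Hence
$|f_T(\xi)|\le Ce^{-c\xi}+Ce^{-c\tau}$. The range of $\xi$ has length at most
$T^2$, so $f_T-f\to0$ in $L^1$ on that range.

Let $U_\infty$ solve $U_\infty'(\xi)=f(\xi)U_\infty(\xi-1)$ with
$U_\infty=1$ on $[-1,0]$. Gronwall's inequality shows that $U_\infty$ is
bounded and that $U-U_\infty\to0$ uniformly. Iterating the integral equation
for $U_\infty$ gives
\[
U_\infty(+\infty)=\sum_{k\ge0}x^k
\int_{\xi_1>0,\ \xi_{j+1}>\xi_j+1}\ \prod_{j=1}^kB_me^{-B_m\xi_j}\,d\xi_j .
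\]
Substitute $\xi_j=\xi_j'+j-1$. This produces the factor $q_m^{k(k-1)/2}$ and
leaves the integral of a symmetric product over
$0<\xi_1'<\dots<\xi_k'$. That integral is $1/k!$, since
$\int_0^\infty B_me^{-B_m\xi}d\xi=1$. So $U_\infty(+\infty)=F(x;q_m)$.
Finally, $\xi\to\infty$ uniformly for $t\ge t_m-\tau$.
\end{proof}

\section{Results and Discussions}

We first prove convergence away from the spirals, and then construct pulse
trains near them. The effects of the three control parameters follow from
these two theorems.

\begin{theorem}\label{conv}
Let $X\subset\mathbb C$ be compact and disjoint from $\Sigma$. For all large
$T$ and all $\kappa\in K_\nu X$, every solution of \eqref{E}--\eqref{N} tends
to the off state or to the unique ECM.
\end{theorem}

\begin{proof}
Write $\kappa=K_\nu x$. Then $\eta\le e^{-\nu\tau}$ for large $T$. Take a
solution that does not tend to the off state, and shift the time $t_0$ of
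Lemma~\ref{crest} to $0$. Define $m\in(0,\frac12)$ by $h(-m)=I(0)/T$. Then
$m\le\nu+O(1/T)$.

If $m\le\nu/2$, then $V(0)=h(-m)+o(1)\le h(-2\nu/3)$. The history is at most
$C\sqrt T\,|E(0)|$. So Lemma~\ref{trap} applies with $m'=\nu$.

Let $m>\nu/2$, and put $s=\tau(\nu-m)\ge-o(1)$. By \eqref{ratio},
$\kappa/K_m$ is bounded. We claim that
\begin{equation}\label{nonzero}
|F(\kappa/K_m;q_m)|\ge c .
\end{equation}
If not, there is a sequence $T\to\infty$ along which the left side tends to
zero, $x\to x_*\in X$ and $s\to s_*\in[0,\infty]$. If $s_*=\infty$, then
$\kappa/K_m\to0$ and the left side tends to $1$. If $s_*<\infty$, then
$m\to\nu$, and \eqref{ratio} gives $F(x_*e^{-as_*};q_\nu)=0$. This means
$x_*\in\Sigma$. Both cases are contradictory, and \eqref{nonzero} follows.

By Lemmas~\ref{pulse} and~\ref{echo}, $c\le|u|\le C$ on $[t_m-\tau,t_m]$. On
this interval $N=O(\tau/T)$, so $\int|N|=O(1)$ and $|E|\le C|E(t_m)|$.
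Moreover,
\[
\ln I(t_m)=2\int_0^{t_m}N\,dt+O(\ln T)=-2(mT-Pt_m)+O(\Lambda).
\]
It follows that
\[
V(t_m)=2P\big(m-P\ln(1+m/P)\big)+o(1)
=\int_0^m\frac{2Ps}{P+s}\,ds+o(1)\le\nu^2+o(1).
\]
On the other hand $h(-\nu)=\int_0^\nu2s\,(1-2s)^{-1}ds>\nu^2$. So
$V(t_m)\le h(-m_1)$ for some fixed $m_1<\nu$, and Lemma~\ref{trap} applies at
time $t_m$.
\end{proof}

For $0<m<\nu$, a \emph{pulse train of depth $m$} is a periodic solution whose
period $p$ and extreme values satisfy
\begin{equation}\label{train}
\begin{gathered}
\max I=Th(-m)+O(\Lambda),\qquad \min N=-m+O(\Lambda/T),\\
p=T\ln\frac{P+m}{P-n(m)}+O(\Lambda).
\end{gathered}
\end{equation}
Its peak intensity is of order $T$ times that of the ECM.

\begin{theorem}\label{trains}
Let $m_T\le\nu-T^{-3/4}$ and $m_T\to m_*>0$. Let $\zeta$ be a zero of
$F(\cdot\,;q_{m_*})$.
\begin{itemize}
\item[(a)] For all large $T$ there is $\kappa=K_{m_T}\zeta\,(1+o(1))$ for
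which \eqref{E}--\eqref{N} has a pulse train of depth $m_T$.
\item[(b)] Suppose also that $\liminf\tau(\nu-m_T)>0$. Let $d\in\mathbb C$
not be a real multiple of $a$. Then there are real numbers $\rho_T\to0$ such
that, for all large $T$, there is a pulse train of depth $m_T+o(1/\tau)$ at
$\kappa=K_{m_T}\zeta e^{d\rho_T}$.
\end{itemize}
At these parameter values the ECM attracts a neighbourhood of its orbit.
\end{theorem}

\begin{proof}
The last statement is part of Lemma~\ref{trap}. For the rest, we modify the
equations in the dark interval, find a periodic solution by a degree
argument, and check that the modification does not affect it.

\emph{Step 1: parameters.} Let $z$ range over a small closed disc
$|z|\le\delta$ in which $F(\zeta e^z;q_{m_*})$ vanishes only at $0$. In case
(a) put $m=m_T$ and $\kappa=K_{m_T}\zeta e^z$. In case (b) write
$z=d\rho+a\sigma$ with $\rho,\sigma$ real, which can be done in exactly one
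way, and put
\[
m=m_T+\sigma/\tau,\qquad \kappa=K_{m_T}\zeta e^{d\rho}.
\]
If $\delta$ is small, then in both cases $m\le\nu-T^{-3/4}$ and \eqref{weak}
holds. By \eqref{ratio}, $\kappa/K_m=\zeta e^z(1+o(1))$. Write $n=n(m)$, and
note that $P-n\ge cT^{-3/4}$.

For $\varphi\in C([-\tau,0],\mathbb C)$ with $\|\varphi\|\le2$, take the
initial data
\[
E=\varphi\ \text{ on }[-\tau,0),\qquad E(0)=T^{-2},\qquad N(0)=n .
\]
For $t\ge2\Lambda$, replace $I$ in \eqref{N} by $\min(I,T^{-2})$. The
solution of this modified system is global and depends continuously on
$(\varphi,z)$. All estimates below are uniform in $(\varphi,z)$.

\emph{Step 2: the pulse.} By \eqref{cons}, $W=h(-m)+O(\Lambda/T)$ on
$[0,\Lambda]$. Put
\[
v(t)=T^2E(t)\exp\Big(-a\int_0^tN\,ds\Big).
\]
As long as $N\ge0$ and $t\le\Lambda$, we have $|v'|\le2\eta T^2$, so
$v=1+o(1)$. Since $I=O(T)$, this forces $\int_0^tN\,ds=O(\ln T)$. Fix $n_1>0$
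with $h(n_1)=h(-m_*)/2$. Then $N$ falls to $n_1$ within a time $O(\ln T)$.
While $0\le N\le n_1$ we have $I\ge cT$, so $N'\le-c$. Hence $N$ has a first
zero $t_c=O(\ln T)<\Lambda$. At this time $v(t_c)=1+o(1)$ and
$I(t_c)=Th(-m)+O(\Lambda)$.

Apply Lemma~\ref{pulse} from time $t_c$. The solution of the original system
has $I\le T^{-2}$ on $[t_c+\Lambda,t_c+t_m]$. So the modification has no
effect up to $t_c+t_m$.

\emph{Step 3: the return.} For $t\ge2\Lambda$ the modified system gives
$TN'=P-N+O(T^{-2})$. Hence $N(t)=N_m(t-t_c)+O(\Lambda/T)$ for all
$t\ge t_c+\Lambda$. While $N\le n$ we also have
$TN'=(P-N)(1+O(T^{-5/4}))>0$. Thus $N$ returns to $n$ at a first time
$p>2\Lambda$. This time depends continuously on $(\varphi,z)$, is given by
the formula in \eqref{train}, and is $O(T\ln T)$. Furthermore,
\[
\int_0^pN\,dt=T\int_{-m}^n\frac{s\,ds}{P-s}+O(\Lambda\ln T).
\]
The function $\omega(s)=(1+2s)/(2(P-s))$ is strictly increasing, and
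$\int_{-m}^nh'\,ds=0$. Therefore
\[
\int_{-m}^n\frac{s\,ds}{P-s}
=\int_{-m}^nh'(s)\big(\omega(s)-\omega(0)\big)\,ds\ge c,
\]
since the last integrand is positive for $s\ne0$. Define
\[
G(\varphi,z)=\big(T^2E(p)-1\big)\exp\Big(-a\int_0^pN\,dt\Big).
\]
Then $G=v(p)+O(e^{-cT})$. Lemma~\ref{echo}, applied from time $t_c$, gives
\begin{equation}\label{G}
G(\varphi,z)=F(\zeta e^z;q_{m_*})+o(1).
\end{equation}

\emph{Step 4: a fixed point.} Let $\Pi$ be the radial retraction of
$\mathbb C$ onto the closed unit disc. Put $\Psi(\varphi,z)(s)=\Pi(E(p+s))$
for $-\tau\le s\le0$. For fixed $T$ the segments $E(p+\cdot)$ are bounded in
$C^1$, so $\Psi$ is continuous and compact. On the set $\|\varphi\|<2$,
$|z|<\delta$ consider the homotopy
\[
(\varphi,z)\mapsto\Big(\varphi-\lambda\Psi(\varphi,z),\
(1-\lambda)F(\zeta e^z;q_{m_*})+\lambda G(\varphi,z)\Big),\qquad
0\le\lambda\le1 .
\]
It has no zero with $\|\varphi\|=2$, because $\|\Psi\|\le1$. By \eqref{G} it
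has no zero with $|z|=\delta$ when $T$ is large. At $\lambda=0$ its
Leray--Schauder degree~\cite{D} is the multiplicity of $\zeta$, which is
positive. So there is a pair $(\varphi,z)$ with $\varphi=\Psi(\varphi,z)$ and
$G=0$. The second equation says that $E(p)=T^{-2}$.

\emph{Step 5: removing the modification.} Let $M$ be the maximum of $|E|$ on
$[t_c+t_m,p]$. On this interval the negative part of $N$ has integral
$O(\Lambda^2/T)\le1$. Solving \eqref{E} backwards from $p$ gives
\[
E(t)=E(p)\,e^{-a\int_t^pN}-\kappa\int_t^pe^{-a\int_t^sN}E(s-\tau)\,ds .
\]
By Step 2, $|E|\le T^{-1}$ on the preceding delay interval. Therefore
\[
M\le e\,\big(T^{-2}+\eta p\max(M,T^{-1})\big),
\]
and so $M\le T^{-1}$. Thus the original equations hold on $[0,p]$, and $\Pi$
does not change $E(p+\cdot)$. We have $E(p+s)=\varphi(s)$ on $[-\tau,0]$,
$\varphi(0)=E(0)$ and $N(p)=N(0)$. The solution is therefore $p$-periodic,
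and Steps 2 and 3 give \eqref{train}. Since $\delta$ was arbitrarily small,
we may choose the solutions so that $z\to0$ as $T\to\infty$.
\end{proof}

Together the theorems identify the limit of the set of values $\kappa/K_\nu$
at which global stability fails. By Theorem~\ref{conv}, this set eventually
misses every compact set disjoint from $\Sigma$. By Theorem~\ref{trains}(a)
with $m_T=\nu-s/\tau-T^{-3/4}$, it approaches every point $\zeta e^{as}$ of
$\Sigma$.

\subsection*{A. The effect of the feedback strength}

\begin{theorem}\label{strength}
As $T\to\infty$, $\eta_G=(r_0+o(1))|K_\nu|$, which is \eqref{main}. Moreover,
fix $\varepsilon,\gamma>0$. If $T$ is large, then for every $\eta$ with
\[
(1+\varepsilon)\,r_0|K_\nu|\le\eta\le e^{-\gamma\tau}
\]
there is a phase $C_p$ at which a pulse train coexists with the attracting
ECM.
\end{theorem}

\begin{proof}
Every closed disc $|x|\le r$ with $r<r_0$ misses $\Sigma$. So
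Theorem~\ref{conv} gives the lower bound for $\eta_G$.
Theorem~\ref{trains}(a) gives the upper bound, with $m_T=\nu-T^{-3/4}$ and
$|\zeta|=r_0$.

Suppose that the second assertion fails along a sequence $\eta_T$. Pass to a
subsequence with $-\tau^{-1}\ln\eta_T\to m_*\in[\gamma,\nu]$. Let $\zeta$ be
a zero of $F(\cdot\,;q_{m_*})$ of least modulus. The modulus $|K_m|$ is
decreasing in $m$, and $\ln|K_m|=-m\tau+O(\ln T)$. So the equation
$|K_{m_T}\zeta|=\eta_T$ has a solution $m_T\to m_*$. If $m_*<\nu$, then
$\tau(\nu-m_T)\to\infty$. If $m_*=\nu$, then \eqref{ratio} gives
$\liminf\tau(\nu-m_T)\ge\ln(1+\varepsilon)$. Theorem~\ref{trains}(b) with
$d=i$ now yields a pulse train with $|\kappa|=\eta_T$, a contradiction.
\end{proof}

The constant $r_0$ is often close to $1$. If $0<|q|\le\frac1{10}$ and
$|x|\le\frac{11}{10}$, the series gives $|F(x;q)-1-x|<|q|$. By Rouch\'e's
theorem, $|r_0-1|<|q_\nu|$ whenever $|q_\nu|\le\frac1{10}$.

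\subsection*{B. The effect of the feedback phase}

The argument of $\kappa/K_\nu$ is
\[
\psi_T=-C_p-\arctan\alpha+\alpha\big(\nu\tau-\tfrac12(P+\nu)\theta^2\big).
\]
If $\alpha\ne0$, each spiral makes a full turn while its radius grows by the
factor $e^{2\pi/|\alpha|}$. Hence
\[
R(\psi)=\min\{r>0:re^{i\psi}\in\Sigma\}
\]
lies between $r_0$ and $r_0e^{2\pi/|\alpha|}$.

\begin{theorem}\label{phase}
Let $\alpha\ne0$. Uniformly in $C_p$,
\[
r_0-o(1)\le\frac{\eta_G(C_p)}{|K_\nu|}\le r_0e^{2\pi/|\alpha|}+o(1).
\]
Suppose that $T\to\infty$ and $C_p$ vary so that $\psi_T\to\psi$ modulo
$2\pi$. If $R(\psi)e^{i\psi}$ is not a zero of $F(\cdot\,;q_\nu)$, then
\[
\eta_G(C_p)=(R(\psi)+o(1))\,|K_\nu| .
\]
The condition excludes only finitely many $\psi$ modulo $2\pi$.
\end{theorem}

\begin{proof}
Choose representatives so that $\psi_T\to\psi$. For $r<R(\psi)$, the segment
from $0$ to $re^{i\psi}$ has a compact neighbourhood that misses $\Sigma$. So
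Theorem~\ref{conv} gives $\liminf\eta_G(C_p)/|K_\nu|\ge R(\psi)$.

Conversely, let $re^{i\psi}=\zeta e^{as}$ with $F(\zeta;q_\nu)=0$ and $s>0$.
Define $m_T$ by
\[
(\nu-m_T)(\tau-\tfrac12\theta^2)=s+(\psi_T-\psi)/\alpha .
\]
By \eqref{ratio}, $K_{m_T}\zeta$ has argument exactly $-C_p$ and modulus
$(r+o(1))|K_\nu|$. Theorem~\ref{trains}(b) with $d=1$ gives
$\limsup\eta_G(C_p)/|K_\nu|\le r$. Under the stated condition we may take
$r=R(\psi)$.

For every $\psi$ we may take $|\zeta|=r_0$ and some
$s\in(0,2\pi/|\alpha|]$. This proves the uniform bounds, by passing to
subsequences along which $e^{i\psi_T}$ converges. Finally, $F$ has only
finitely many zeros with $|\zeta|\le r_0e^{2\pi/|\alpha|}$.
\end{proof}

Two known results on $F$, which were not needed in the proofs, make the
picture more explicit.

For $0<|q|<1$ the zeros $\zeta_1,\zeta_2,\dots$, ordered by modulus, are
simple and satisfy $|\zeta_k|<|q|\,|\zeta_{k+1}|$~\cite{Z}. So if
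$(P+\nu)\theta^2|\alpha|\ge2\pi$, only the first spiral contributes to $R$.
Then $R(\psi)=r_0e^s$, where $s\in[0,2\pi/|\alpha|)$ solves
$\alpha s\equiv\psi-\arg\zeta_1\pmod{2\pi}$. The logarithm of the threshold
is thus asymptotically a sawtooth function of the feedback phase.

For $0<q<1$ all the zeros are negative~\cite{MFB}. So if $\alpha=0$, then
$\Sigma=(-\infty,-r_0]$. In that case, feedback of order $|K_\nu|$ can
destroy global stability only near $C_p=\pi$.

\subsection*{C. The effect of the pump current}

The pump enters the exponent of the threshold. By Theorem~\ref{strength},
\[
\ln\eta_G=-\nu(P)\,\tau-\tfrac12\ln T+O(1).
\]
By Theorem~\ref{phase} the same formula holds for each $\eta_G(C_p)$ when
$\alpha\ne0$. Differentiating $h(-\nu)=h(P)$ gives
\[
\frac{d\nu}{dP}=\frac{P(1-2\nu)}{\nu(1+2P)}>0,
\]
with $\nu\sim P$ as $P\to0$ and $\nu\to\frac12$ as $P\to\infty$. For fixed
$P_1<P_2$, the ratio of the thresholds at $P_2$ and $P_1$ is therefore
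exponentially small in $\tau$. A stronger pump stores more energy before a
pulse, so the pulse leaves a lower inversion and a steeper tail behind it.

For the values $P=0.8$, $\alpha=5$, $T=1710$, $\tau=70$ used in~\cite{B}, we
have $\nu\approx0.376$ and $|q_\nu|\approx0.034$. The leading term of
\eqref{main} is about $5\times10^{-12}$, and the phase can raise it by a
factor of at most $e^{2\pi/5}\approx3.5$. For comparison,
$1/T\approx6\times10^{-4}$. These figures only evaluate the asymptotic
formula. We have not bounded its error at $T=1710$.

\section{Summary and Outlook}

We have found the boundary of global stability of the short cavity LK
equations to leading order, including the constant factor. The result gives
an exact form to the roles that~\cite{B} assigned numerically to the three
control parameters. Global stability is first lost at $\eta\sim r_0|K_\nu|$.
The feedback phase selects a point on a spiral and, for $\alpha\ne0$, changes
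the threshold by a bounded factor. The pump current sets the exponent $\nu$.
Below the threshold there are no sustained intensity oscillations of any
kind, whether periodic, quasi-periodic or chaotic. Above it, pulse trains
exist far below the first Hopf bifurcation, while the ECM is still
attracting.

The theorems concern exponentially weak feedback in the deterministic model.
They do not describe the attractors computed in~\cite{B} at much larger
$\eta$. Spontaneous emission would also limit the depth of the cancellation
in a real device. We have not determined the stability of the pulse trains,
or whether chaos begins at the same threshold. These questions, and the
threshold for delays of order $T$, are left open.

\end{document}
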